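\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathscr H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Metric surfaces and $S$-removable sets]{Metric surfaces and $S$-removable sets without uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos characterized the $S$-removable compact sets of the plane by means of quasiconformal maps onto metric surfaces. We give a short proof of his theorem, with all five of its equivalent conditions. In place of the uniformization theory of metric surfaces, we use that the identity can be approximated by maps that are locally constant near an $S$-removable set. The proof also shows that quasiconformal maps into metric surfaces extend across such sets with the same dilatation.
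\end{abstract}
\maketitle

\section{Introduction}

A compact set $E\subset\C$ is called \textit{$S$-removable} if the only conformal embeddings of $\C\setminus E$ into $\C$ are restrictions of M\"obius transformations. The classical theory of these sets is due to Ahlfors and Beurling \cite{AB}. Ntalampekos \cite{N24} described them in terms of \textit{metric surfaces}, that is, metric spaces homeomorphic to $\C$ on which the Hausdorff measure $\h^2$ is locally finite.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{N24}}]\label{thm:intro}
Each of the following conditions is necessary and sufficient for a compact set $E\subset\C$ to be $S$-removable.
\begin{enumerate}[\upshape(a)]
\item Some quasiconformal homeomorphism of $\C$ onto a metric surface takes $E$ to a set of $\h^1$-measure zero.
\item A homeomorphism of $\C$ onto a metric surface is quasiconformal whenever its restriction to $\C\setminus E$ is.
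\end{enumerate}
\end{theorem}

These are two of the equivalences in the main theorem \cite[Theorem 3.1]{N24}, which we restate and prove in full as Theorem \ref{thm:main}.

The proof in \cite{N24}, the only one we know of, rests on Rajala's uniformization theorem for reciprocal surfaces \cite{Ra} and on two theorems of Ikonen and Romney \cite{IR} that relate $S$-removability to the reciprocity of conformal weights. It also uses results on weakly quasiconformal maps from \cite{NR} and \cite{MN}, the latter again based on uniformization. We use none of these results, and reciprocity plays no role here. Apart from textbook analysis and plane topology, our only input is the equivalence of the geometric and analytic definitions of quasiconformality, due to Williams \cite{Wi}.

The idea is as follows. If $E$ is $S$-removable, parallel slit maps give smooth maps $\Phi_n\colon\C\to\C$ that are locally constant near $E$ and tend to the identity in $W^{1,2}_{\loc}$. Let $h$ map a metric surface to the plane. The geometry of the surface along $h^{-1}(E)$ is irrelevant to $\Phi_n\circ h$, which is locally constant near that set. Letting $n\to\infty$ gives the Sobolev regularity of $h$. This replaces uniformization and leads to an extension theorem with no loss in the constant.

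\begin{theorem}\label{thm:extension}
Let $E\subset\C$ be $S$-removable, let $X$ be a metric surface, and let $f\colon\C\setminus E\to X$ be a $K$-quasiconformal embedding with $f(\infty)=\infty$. Then $f$ is the restriction of a $K$-quasiconformal homeomorphism of $\C$ onto $X$.
\end{theorem}

Throughout, $f(\infty)=\infty$ means that $f(z)$ leaves every compact subset of $X$ as $z\to\infty$. For the sufficiency of condition (b) one also needs the next statement, which is equivalent to \cite[Theorem 1.8]{N24}.

\begin{theorem}\label{thm:continuum}
Every non-degenerate continuum in $\C$ has a totally disconnected compact subset that fails to be $S$-removable.
\end{theorem}

The original proof has two cases. If the continuum contains an arc, one deletes a neighborhood of a countable set. Otherwise one uses a density that blows up at the continuum, an analysis of limits of continua, and a criterion for local connectedness. We borrow the countable set and the density from there. Choosing the countable set to consist of nearest points lets one short argument handle all continua. An analogue for CNED sets was recently proved in \cite{N26}; it does not contain Theorem \ref{thm:continuum}, since a segment is CNED.

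Several other ingredients are known, and we include their proofs. The link between slit maps and removability goes back to \cite{AB}, and Corollary \ref{cor:tools}(c) is a weak form of the extremal distance theorem of that paper. For approximation by functions that are locally constant near a removable set see Hedberg \cite{He}, and for Sobolev removability see Vodop'yanov and Gol'dshtein \cite{VG}. Lemma \ref{lem:weight} follows \cite[Lemma 5.1]{IR} and \cite[Lemmas 3.4 and 3.6]{N24}. The use of Hausdorff content in Section \ref{sec:proof} is standard; compare \cite[Lemma 7.1]{NR} and \cite[Lemma 4.1]{N24}. We do not discuss the separate results of \cite{N24} on $CH$-removable sets.

\section{Totally disconnected sets and slit maps}

This section takes place in the plane. After some background, we construct the maps $\Phi_n$ and prove Theorem \ref{thm:continuum}.

\subsection{Plane topology}
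We use the following classical facts; see \cite{Ne}, and \cite[Theorem B]{Bi} for the statement of Janiszewski's theorem. Jordan domains are understood to be relatively compact.
\begin{enumerate}[label=(T\arabic*)]
\item\label{t:cover} A totally disconnected compact set $E\subset\C$ can be covered by finitely many arbitrarily small Jordan domains with disjoint closures and analytic boundaries. In particular, $\C\setminus E$ is connected and dense, and the Jordan domains whose boundaries miss $E$ form a basis for the topology of $\C$.
\item\label{t:cross} A compact subset of a closed rectangle meets every curve in the rectangle joining two opposite sides if and only if it contains a continuum joining the other two sides.
\item\label{t:jan} An arc does not separate the plane. The union of two continua with disconnected intersection does (Janiszewski).
\end{enumerate}

\begin{lemma}\label{lem:top}
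Let $\Omega\subset\C$ be a domain with compact complement $E$, let $X$ be homeomorphic to $\C$, and let $f\colon\Omega\to X$ be an embedding with $f(\infty)=\infty$. Put $V=f(\Omega)$.
\begin{enumerate}[\upshape(a)]
\item If $D$ is a Jordan domain with $\partial D\subset\Omega$ and $D'$ is the Jordan domain bounded by $f(\partial D)$, then $f(D\cap\Omega)=D'\cap V$.
\item If $E$ is totally disconnected, then $f^{-1}$ extends to a continuous proper surjection $h\colon X\to\C$ with $h^{-1}(E)=X\setminus V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By invariance of domain $V$ is open, so it meets both sides of $f(\partial D)$. Hence the two components of $\Omega\setminus\partial D$ go to different sides, and the unbounded one goes to the outside.

(b) Given $y\in X\setminus V$, follow a path from $y$ to $V$ until it first meets $\overline V$, at a point $y^*\in\partial V$. Let $h(y)$ be any cluster value of $f^{-1}$ at $y^*$. It is finite because $f(\infty)=\infty$, and it lies in $E$ because $y^*\notin V$. For $D$ as in (a), the path from $y$ to $y^*$ misses $\partial D'$, so (a) gives
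\[
y\in D'\iff y^*\in D'\iff h(y)\in D.
\]
Thus $h^{-1}(D)=D'$. These domains $D$ form a basis and include all large disks about the origin, so $h$ is continuous and proper. Its image is closed and contains $\Omega$, hence equals $\C$.
\end{proof}

\subsection{Modulus}
The \textit{modulus} $\Mod\Gamma$ of a curve family in a metric surface is the infimum of $\int\rho^2\,d\h^2$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all rectifiable $\gamma\in\Gamma$. A property holds for \textit{almost every curve} if it fails only on a family of modulus zero. We recall two facts from \cite[Chapter 5]{HKST}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m:null} $\Mod\Gamma=0$ if and only if some Borel function $\rho\geq 0$ in $L^2$ has infinite integral over every rectifiable curve of $\Gamma$.
\item\label{m:plane} In the plane, almost every non-constant curve misses a given countable set, and meets a given set of area zero in a set of $\h^1$-measure zero.
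\end{enumerate}

\subsection{Approximation of the identity}

\begin{lemma}\label{lem:approx}
An $S$-removable set $E$ is totally disconnected. Moreover, there are smooth maps $\Phi_n\colon\C\to\C$, each locally constant on some neighborhood of $E$, such that $\Phi_n\to\id$ locally uniformly and $D\Phi_n\to I$ in $L^2_{\loc}(\C)$.
\end{lemma}
\begin{proof}
The set $\C\setminus E$ is connected, since otherwise we could shrink a bounded component into itself and fix the other components. If $E$ contained a non-degenerate continuum, the Riemann mapping theorem would give conformal maps, fixing $\infty$, of its exterior onto the exteriors of a disk and of a segment. These cannot both be M\"obius. So $E$ is totally disconnected.

By \ref{t:cover}, $E$ lies in the interior of a finite union $E_n$ of disjoint closed analytic Jordan regions, each meeting $E$ and of diameter less than $1/n$. By the parallel slit theorem \cite[Chapter V, \S2]{Go}, there is a conformal map $\varphi_n(z)=z+O(1/z)$ of $\C\setminus E_n$ onto the complement of finitely many vertical segments. It extends analytically across $\partial E_n$ by reflection. Hence $\re\varphi_n$ extends to a Lipschitz function $u_n$ on $\C$ that is constant on each component of $E_n$.

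By the compactness of normalized univalent maps, every subsequence of $(\varphi_n)$ has a further subsequence converging to a conformal embedding $z+O(1/z)$ of $\C\setminus E$. This limit is M\"obius, so it is the identity. Therefore $\varphi_n\to\id$ locally uniformly in $\C\setminus E$.

Write $z=x+iy$, and let $D$ be a Jordan domain with $\partial D\cap E=\emptyset$. For large $n$, Lemma \ref{lem:top}(a) shows that the values of $u_n$ on $D\setminus E_n$, and hence on $D$, lie between its minimum and maximum on $\partial D$. Thus $\limsup_n\sup_D|u_n-x|\le\diam D$. By \ref{t:cover}, $u_n\to x$ locally uniformly in $\C$.

If $B$ is a large disk, then $\int_B|\nabla u_n|^2=\area\varphi_n(B\setminus E_n)$, so
\[
\int_B|\nabla u_n-\nabla x|^2=\area\varphi_n(B\setminus E_n)-2\int_{\partial B}u_n\,dy+\area B.
\]
The set $\varphi_n(B\setminus E_n)$ lies inside $\varphi_n(\partial B)$, so its area is at most $\area B+o(1)$. The boundary integral tends to $\int_{\partial B}x\,dy=\area B$. Hence the left side tends to $0$.

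The imaginary parts of the horizontal slit maps give, in the same way, functions $v_n$ converging to $y$. Let $\Phi_n$ be a mollification of $u_n+iv_n$ at a sufficiently small scale.
\end{proof}

\begin{corollary}\label{cor:tools}
Let $E$ be $S$-removable.
\begin{enumerate}[\upshape(a)]
\item $E$ has area zero.
\item If $u\colon\C\to\mathbb R$ is continuous, $u\in W^{1,2}_{\loc}(\C\setminus E)$, and $|\nabla u|\chi_{\C\setminus E}\in L^2_{\loc}(\C)$, then $u\in W^{1,2}_{\loc}(\C)$.
\item Let $Q$ be a closed rectangle with side lengths $a,b$, and let $\rho\ge0$ be a Borel function in $L^2(Q)$. The two sides of length $b$ are joined by a smooth arc $\gamma$ in $Q\setminus E$ with
\[
\int_\gamma\rho\,ds\le4\sqrt{a/b}\,\|\rho\|_{L^2(Q)}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(a) We have $D\Phi_n=0$ on $E$, while $D\Phi_n\to I$ in $L^2(E)$.

(b) Let $\eta\in C_c^\infty(\C)$, and let $w_n$ be $\re\Phi_n$ or $\im\Phi_n$. The smooth form $\eta\,dw_n$ has compact support in $\C\setminus E$, so
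\[
\int u\,d\eta\wedge dw_n=-\int\eta\,du\wedge dw_n.
\]
In the limit we obtain the same identity with $dx$ or $dy$ in place of $dw_n$. Thus $\nabla u$ is the weak gradient of $u$ in all of $\C$.

(c) We may assume that $Q=[0,a]\times[0,b]$. For large $n$, the function $v=\im\Phi_n$ satisfies $|v-y|<b/4$ on $Q$ and $\|\nabla v\|_{L^2(Q)}\le2\sqrt{ab}$. By the coarea formula,
\[
\int_{b/4}^{3b/4}\int_{Q\cap\{v=t\}}\rho\,d\h^1\,dt\le\int_Q\rho|\nabla v|\le2\sqrt{ab}\,\|\rho\|_{L^2(Q)}.
\]
By Sard's theorem, the inner integral satisfies the required bound for some regular value $t\in(b/4,3b/4)$. The set $\{v=t\}$ is a smooth $1$-manifold, and it misses $E$ because $\nabla v=0$ there. It separates the horizontal sides in $Q$, so by \ref{t:cross} it contains an arc in $Q$ joining the vertical sides.
\end{proof}

\subsection{Proof of Theorem \ref{thm:continuum}}
Let $M$ be the continuum. If $M$ has positive area, delete from it all horizontal and vertical lines through rational points, and take a compact subset of positive area of what remains. This set is totally disconnected, and it is not $S$-removable by Corollary \ref{cor:tools}(a). So assume that $M$ has area zero.

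Choose a closed rectangle $Q\supset M$ such that $M$ meets two opposite sides and misses the other two, which we call left and right. Let $R$ be the component of $Q\setminus M$ containing the right side. It is relatively open in $Q$, and $T=\overline R\setminus R$ is a compact subset of $M$. By \ref{t:cross}, $\overline R$ misses the left side. For each rational point $q\in\C$ choose a nearest point $q^*\in\overline R$, and let $G$ be the countable set of all the points $q^*$.

By \ref{m:null} and \ref{m:plane}, there is $\rho\ge0$ in $L^2(Q)$ such that every non-constant rectifiable curve in $Q$ with $\int_\gamma\rho\,ds<\infty$ misses $G$ and meets $M$ in a set of $\h^1$-measure zero. By the Vitali--Carath\'eodory theorem, we may enlarge $\rho$ so that it is lower semicontinuous and bounded below by a positive constant. We then multiply it by a small constant, so that the bound in Corollary \ref{cor:tools}(c) for arcs joining the left and right sides is at most $1$.

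Let $F$ be the set of points of $T$ that can be joined to the left side by a rectifiable curve $\gamma$ in $Q\setminus R$ with $\int_\gamma\rho\,ds\le1$. Then $F\cap G=\emptyset$. These curves have uniformly bounded length and $Q\setminus R$ is compact. Hence $F$ is compact, by the Arzel\`a--Ascoli theorem and the lower semicontinuity of $\gamma\mapsto\int_\gamma\rho\,ds$.

An arc in $Q$ from the left side to the right side with $\int_\gamma\rho\,ds\le1$ first meets $\overline R$ at a point of $F$. By Corollary \ref{cor:tools}(c), $F$ is not $S$-removable.

Suppose that $F$ contains a continuum $C$ with two distinct points. Join both points to the left side by curves as above. The union of these curves and the left side contains an arc $\alpha\subset Q\setminus R$ between the two points, and $\h^1(\alpha\cap C)=0$. Thus $\alpha\cap C$ is disconnected, and $\alpha\cup C$ separates the plane by \ref{t:jan}. The connected set $R$ lies in one complementary component. Let $D$ be another one, so that $D\cap\overline R=\emptyset$. Since $\alpha$ does not separate the plane, there is a point $p\in\partial D\setminus\alpha\subset C\subset\overline R$.

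Choose a rational point $q\in D$ with $|q-p|<\dist(q,\alpha)$. As $|q-q^*|\le|q-p|$, the segment $[q,q^*]$ misses $\alpha$. It starts in $D$ and ends outside $D$, so it meets $C$. But $C\subset\overline R$, and the only point of the segment in $\overline R$ is $q^*$. Hence $q^*\in C\subset F$, contrary to $F\cap G=\emptyset$. Therefore $F$ is totally disconnected. \qed

\section{Characterizations of $S$-removable sets}

For a continuous weight $\omega\colon\C\to[0,\infty)$, let $d_\omega(z,w)$ be the infimum of $\int_\gamma\omega\,ds$ over rectifiable curves $\gamma$ from $z$ to $w$.

\begin{theorem}[{\cite[Theorem 3.1]{N24}}]\label{thm:main}
For a compact set $E\subset\C$, the following conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E$ is $S$-removable.
\item For some continuous weight $\omega$ with zero set $E$, the map $\id\colon\C\to(\C,d_\omega)$ is a quasiconformal homeomorphism onto a metric surface in which $E$ has Hausdorff dimension $0$.
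\item Some quasiconformal homeomorphism $f$ of $\C$ onto a metric surface $X$ satisfies $\h^1(f(E))=0$.
\item Every quasiconformal embedding $f$ of $\C\setminus E$ into a metric surface $X$ with $f(\infty)=\infty$ is the restriction of a quasiconformal homeomorphism of $\C$ onto $X$.
\item A homeomorphism of $\C$ onto a metric surface is quasiconformal whenever its restriction to $\C\setminus E$ is.
\end{enumerate}
\end{theorem}

We first prove Theorem \ref{thm:extension}, which gives (i)$\Rightarrow$(iv), and then construct the weight.

\subsection{Quasiconformal maps and upper gradients}
A homeomorphism $f\colon U\to V$ between open subsets of metric surfaces is \textit{$K$-quasiconformal} if $K^{-1}\Mod\Gamma\le\Mod f(\Gamma)\le K\Mod\Gamma$ for all curve families $\Gamma$ in $U$. An embedding is $K$-quasiconformal if it is so as a map onto its image.

A Borel function $g\ge0$ is an \textit{upper gradient} of a continuous map $f$ if
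\[
d(f(\gamma(a)),f(\gamma(b)))\le\int_\gamma g\,ds
\]
for all rectifiable curves $\gamma\colon[a,b]\to U$. It is a \textit{weak upper gradient} if this holds for almost every curve; it then holds on all subcurves of almost every curve. We use the convention $0\cdot\infty=0$ and the following standard facts, in which all maps are continuous and $g\in L^2_{\loc}$. See \cite[Sections 2--3]{Wi} and \cite[Chapters 6--7]{HKST}.
\begin{enumerate}[label=(U\arabic*)]
\item\label{u:basic} Being a weak upper gradient is a local property. A weak upper gradient becomes an upper gradient when a suitable function in $L^2$ is added to it.
\item\label{u:chain} If $g$ is a weak upper gradient of $f$ and $\tau$ is an upper gradient of $\psi$, then $(\tau\circ f)g$ is a weak upper gradient of $\psi\circ f$.
\item\label{u:fuglede} If $g_n$ is a weak upper gradient of $f_n$, $f_n\to f$ pointwise, and $g_n\to g$ in $L^2_{\loc}$, then $g$ is a weak upper gradient of $f$ (Fuglede's lemma).
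\item\label{u:plane} On a planar open set, $g$ is a weak upper gradient of a real function $u$ if and only if $u\in W^{1,2}_{\loc}$ and $|\nabla u|\le g$ almost everywhere.
\end{enumerate}

\begin{theorem}[Williams {\cite[Theorem 1.1]{Wi}}]\label{thm:williams}
A homeomorphism $f\colon U\to V$ between open subsets of metric surfaces satisfies $\Mod\Gamma\le K\Mod f(\Gamma)$ for all curve families $\Gamma$ in $U$ if and only if it has a weak upper gradient $g$ such that
\begin{equation}\label{eq:K}
\int_U(\rho\circ f)^2g^2\,d\h^2\le K\int_V\rho^2\,d\h^2\qquad\text{for all Borel }\rho\ge0.
\end{equation}
\end{theorem}

Inequality \eqref{eq:K} is the integrated form of $g^2\le KJ_f$. We call such a function $g$ a \textit{$K$-gradient} of $f$.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Put $V=f(\C\setminus E)$. By Lemmas \ref{lem:approx} and \ref{lem:top}, $f^{-1}$ extends to a continuous proper surjection $h\colon X\to\C$ with $h^{-1}(E)=X\setminus V$. Let $g$ and $g'$ be $K$-gradients of $f$ and $f^{-1}$, extended by zero to $\C$ and $X$. Since $h$ is continuous and proper, \eqref{eq:K} gives $g\in L^2_{\loc}(\C)$ and $g'\in L^2_{\loc}(X)$.

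\smallskip
\textit{Step 1: $h$ is a homeomorphism.} It suffices to show that $h^{-1}(p)$ is a single point for each $p\in E$. By \ref{u:basic}, $f$ has an upper gradient $\tau$ on $\C\setminus E$ with $\tau\in L^2_{\loc}(\C)$. For $0<r<1$, the frame $p+([-2r,2r]^2\setminus(-r,r)^2)$ is the union of four rectangles with side lengths $4r$ and $r$. Cross each of them lengthwise by an arc from Corollary \ref{cor:tools}(c). Consecutive arcs meet in the corner squares, so their union is a continuum $S_r\subset\C\setminus E$ that separates $p$ from $\infty$. Moreover,
\[
\diam f(S_r)\le32\|\tau\|_{L^2(B(p,3r))}\to0\qquad\text{as }r\to0.
\]
Let $W_r$ be the preimage under $h$ of the component of $\C\setminus S_r$ containing $p$. It is an open neighborhood of $h^{-1}(p)$ with $\partial W_r\subset h^{-1}(S_r)=f(S_r)$, and it lies in the compact set $h^{-1}(\overline B(p,3))$. Fix a homeomorphism $\psi\colon X\to\C$. By its uniform continuity on that compact set,
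\[
\diam\psi(h^{-1}(p))\le\diam\psi(W_r)=\diam\psi(\partial W_r)\to0.
\]
So $h$ is a homeomorphism, and we extend $f$ by setting $f=h^{-1}$.

\smallskip
\textit{Step 2: $g$ is a weak upper gradient of $f$ on $\C$.} For $y\in X$, the continuous function $u_y=d(y,f(\cdot))$ has weak upper gradient $g$ on $\C\setminus E$. By \ref{u:plane} and Corollary \ref{cor:tools}(a),(b), the same is true on $\C$. The claim follows because $d(f(z),f(w))=\sup_y|u_y(z)-u_y(w)|$, where $y$ runs over a countable dense set.

\smallskip
\textit{Step 3: $g'$ is a weak upper gradient of $h$ on $X$.} Take $\Phi_n$ from Lemma \ref{lem:approx}, and let $\lambda_n$ be the operator norm of $D\Phi_n$. By \ref{u:chain}, $g_n=(\lambda_n\circ h)g'$ is a weak upper gradient of $\Phi_n\circ h$ on $V$. This map is locally constant on a neighborhood of $X\setminus V$, so by \ref{u:basic} $g_n$ is a weak upper gradient of it on $X$. For compact $A\subset X$, \eqref{eq:K} gives
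\[
\int_A(g_n-g')^2\,d\h^2\le K\int_{h(A)}(\lambda_n-1)^2\,d\h^2\to0.
\]
Since $\Phi_n\circ h\to h$ pointwise, the claim follows from \ref{u:fuglede}.

\smallskip
The functions $g$ and $g'$ vanish on the added sets, so \eqref{eq:K} remains true for the extended maps. By Theorem \ref{thm:williams}, $f$ is $K$-quasiconformal.
\end{proof}

\subsection{A conformal weight}

\begin{lemma}\label{lem:weight}
Let $F\subset\C$ be compact and totally disconnected. Put $\omega=0$ on $F$ and $\omega(z)=e^{-1/\dist(z,F)}$ elsewhere, with $\omega\equiv1$ if $F=\emptyset$. Then $\id\colon\C\to(\C,d_\omega)$ is a homeomorphism onto a metric surface, it is $1$-quasiconformal on $\C\setminus F$, and $F$ has Hausdorff dimension $0$ with respect to $d_\omega$.
\end{lemma}
\begin{proof}
We have $d_\omega(z,w)\le|z-w|$. If $D$ is a Jordan domain whose boundary misses $F$, then $\omega$ has a positive lower bound near $\partial D$, so $d_\omega(z,\C\setminus D)>0$ for $z\in D$. By \ref{t:cover}, $d_\omega$ is a metric that induces the Euclidean topology. Its Hausdorff $2$-measure is at most Lebesgue measure, so it is locally finite.

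For $p\notin F$, we have $d_\omega(z,w)/|z-w|\to\omega(p)>0$ as $z,w\to p$. Hence, off $F$, length and area are multiplied by $\omega$ and $\omega^2$, and modulus is preserved.

Finally, $F$ is covered by $O(r^{-2})$ Euclidean disks of radius $r$ centered on $F$. Each has $d_\omega$-diameter at most $2re^{-1/r}$, and $r^{-2}(re^{-1/r})^s\to0$ as $r\to0$ for every $s>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The implication (i)$\Rightarrow$(iv) is Theorem \ref{thm:extension}, and (ii)$\Rightarrow$(iii) is immediate. Three more implications close the cycle.

\smallskip
(iii)$\Rightarrow$(i). Since $\h^1(f(E))=0$, the sets $f(E)$ and $E$ are totally disconnected. Let $\varphi\colon\C\setminus E\to\C$ be a conformal embedding. It extends conformally to $\infty$, and after composing with a M\"obius transformation we have $\varphi(\infty)=\infty$. Put $V=\varphi(\C\setminus E)$, and let $h\colon\C\to\C$ be the extension of $\varphi^{-1}$ from Lemma \ref{lem:top}. We show that $h$ is holomorphic.

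The continuous map $k=f\circ h$ is quasiconformal on $V$. Let $g$ be a $K$-gradient of $k|_V$, extended by zero; then $g\in L^2_{\loc}(\C)$ by \eqref{eq:K}. For a curve $\gamma$ in $\C$, let $I_j$ be the components of $\gamma^{-1}(V)$. The trace of $k\circ\gamma$ is covered by the sets $k(\gamma(I_j))$ and by the $\h^1$-null set $f(E)$. The diameter of a connected set is at most its Hausdorff $1$-content. Hence, for almost every $\gamma\colon[a,b]\to\C$,
\[
d(k(\gamma(a)),k(\gamma(b)))\le\sum_j\diam k(\gamma(I_j))\le\int_\gamma g\,ds.
\]
So $g$ is a weak upper gradient of $k$ on $\C$.

By Theorem \ref{thm:williams} and \ref{u:basic}, $f^{-1}$ has an upper gradient $\tau\in L^2_{\loc}(X)$. By \ref{u:chain}, $(\tau\circ k)g$ is a weak upper gradient of $h=f^{-1}\circ k$. It vanishes off $V$, and it lies in $L^2_{\loc}(\C)$ by \eqref{eq:K}. Thus \ref{u:plane} shows that $h\in W^{1,2}_{\loc}(\C)$ and $Dh=0$ almost everywhere off $V$. As $h$ is holomorphic on $V$, Weyl's lemma implies that $h$ is entire. It is proper, hence a polynomial, and each point of $\C\setminus E$ has exactly one preimage. Therefore $h$ is affine, and so is $\varphi$.

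\smallskip
(iv)$\Rightarrow$(v). Suppose that $E$ contains a closed disk $B$. Collapse $B$ to a point, and give the quotient $X$ the metric
\[
\min\{|z-w|,\ \dist(z,B)+\dist(w,B)\}.
\]
Then $X$ is a metric surface, and the projection is a local isometry off $B$. By (iv), $X$ is quasiconformally equivalent to $\C$. However, the radial segments crossing $2B\setminus B$ project to non-constant curves through one point, and they form a family of modulus $2\pi/\log2$. This contradicts \ref{m:plane}. Hence $\C\setminus E$ is dense.

Now let $f$ be a homeomorphism of $\C$ onto a metric surface that is quasiconformal off $E$. Then $f(\infty)=\infty$. By (iv), $f$ agrees with a quasiconformal homeomorphism on $\C\setminus E$, and by density it does so everywhere.

\smallskip
(v)$\Rightarrow$(ii). Let $F$ be any totally disconnected compact subset of $E$. The homeomorphism of Lemma \ref{lem:weight} is quasiconformal off $E$, so by (v) it is quasiconformal. Thus $F$ satisfies (ii), and it is $S$-removable by the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i). By Theorem \ref{thm:continuum}, $E$ contains no non-degenerate continuum. We may therefore take $F=E$, which proves (ii). \qed

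\end{document}
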